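\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sumw}{\sum_{d\in\F} w\Big(\frac dD\Big)}

\title[Average rank by convexity]{The average rank of quadratic twists:\\
Fiorilli's theorem by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed that the quadratic twists of an elliptic curve have average analytic rank $\frac12$, assuming the Riemann Hypothesis and some cancellation in a sum over their nonreal zeros. We give a short proof. The main estimate comes from applying the Phragm\'en--Lindel\"of principle to a finite sum of Dirichlet $L$-functions, and symmetric square $L$-functions are not needed. The argument also gives a converse. It identifies a condition on the weight function which is used in the original proof, is necessary for the conclusion, and holds for all even weights.
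\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix an elliptic curve $E:y^2=x^3+ax+b$ over $\mathbb Q$, of conductor $N$. For an integer $d\neq0$ let $E_d$ be the twist $dy^2=x^3+ax+b$, let $\ran(E_d)$ be the order of $L(E_d,s)$ at $s=1$, and let $\epsilon(E_d)=(-1)^{\ran(E_d)}$ be the root number. Goldfeld \cite{Go} predicted that $\ran(E_d)$ has mean value $\frac12$. He obtained the upper bound $3.25$, later lowered to $\frac32$ by Heath-Brown \cite{HB}, under the Riemann Hypothesis. We need that hypothesis only for the twists of $E$.

\medskip
\noindent\textbf{Hypothesis ECRH.} For every integer $d\ne0$, the nontrivial zeros $\rho_d$ of $L(E_d,s+\frac12)$ have real part $\frac12$.
\medskip

Fiorilli \cite[Theorem 1.1]{Fi} reached the value $\frac12$ by adding a hypothesis on the nonreal zeros. Since then Smith \cite{Sm} has determined the distribution of the $2^\infty$-Selmer coranks of the twists, and OpenAI \cite{O1,O2} has announced an unconditional proof of Goldfeld's conjecture. That proof combines Smith's theorem, a $2$-converse theorem and mollified moment estimates, and is much harder than the conditional one. Our purpose is to simplify the conditional proof. No result of \cite{Fi,Sm,O1,O2} is used in proving the theorems below.

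\subsection{The family of quadratic twists}

Let $\F$ be the set of squarefree integers of either sign that are coprime to $N$, and put $\F(D)=\F\cap[-D,D]$. A \emph{weight} is a Schwartz function $w\geq0$ on $\mathbb R$ with $w(0)>0$. We call it \emph{balanced} if
\[
\sumw\epsilon(E_d)=o(D).
\]
By Lemma \ref{root}, even weights are always balanced, and all weights are balanced unless $E$ or $E_{-1}$ has square conductor.

\begin{theorem}[Fiorilli]\label{main}
Suppose that ECRH holds and that some balanced weight satisfies Hypothesis M below. Then
\begin{equation}\label{goldfeld}
\lim_{D\to\infty}\frac1{\#\F(D)}\sum_{d\in\F(D)}\ran(E_d)=\frac12 .
\end{equation}
\end{theorem}

\begin{corollary}[Fiorilli]\label{cor}
Under the same assumptions, the algebraic and analytic ranks of $E_d$ agree for almost all $d\in\F$, and each of the values $0$ and $1$ is taken with relative density $\frac12$.
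\end{corollary}

\noindent\textbf{Hypothesis M.} \emph{For some $0<\delta<1$, and for $D^{2-\delta}\le x\le2D^{2-\delta}$,}
\[
Z(D;x):=\sumw\sum_{\rho_d\notin\mathbb R}\frac{x^{\rho_d}}{\rho_d(\rho_d+1)}=o(Dx^{\frac12})
\qquad(D\to\infty).
\]

Theorem \ref{main} is one of the three implications in the following result, which applies to every weight.

\begin{theorem}\label{three}
Assume ECRH and let $w$ be a weight. Any two of the following statements imply the third:
\textup{(a)} $w$ satisfies Hypothesis M;
\textup{(b)} $w$ is balanced;
\textup{(c)} \eqref{goldfeld} holds.
\end{theorem}

\begin{remark}\label{balance}
The word ``balanced'' does not occur in \cite[Theorem 1.1]{Fi}. The proof there uses this property through \cite[Lemma 5.1]{Fi}, which asserts it for every weight. That assertion has exceptions. If $N=49$, then $\epsilon(E_d)=\epsilon(E)\sgn(d)$ on $\F$, so a weight with unequal masses on the two half-lines is unbalanced. In the companion paper \cite{FPS} the weight is taken to be even.

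By Theorem \ref{three}, for an unbalanced weight the hypotheses of \cite[Theorem 1.1]{Fi} \emph{contradict} its conclusion. Thus Theorem \ref{main} covers every case in which that statement can hold other than vacuously. What remains of the literal statement is the claim that, under ECRH, unbalanced weights never satisfy Hypothesis M. Neither the method of \cite{Fi} nor ours proves this on its own. It does follow from Theorem \ref{three} and the results announced in \cite{O1,O2}: these say that ranks $\ge2$ contribute $o(D)$ to the sum in \eqref{goldfeld}, which gives (c) by Lemma \ref{root}.
\end{remark}

\subsection{Comparison with earlier arguments}

The outline is Fiorilli's. The explicit formula expresses the rank through a sum over primes, the squares of primes supply the constant $\frac12$, and parity removes the weight. The difficulty is to show that the sum over $p\le x$ is small on average over $d$ when $x$ is almost $D^2$.

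In \cite[Proposition 4.3]{Fi} this is done by the method of Iwaniec \cite{I} and Katz and Sarnak \cite{KS}, which is also that of \cite{GaZ1}. The sieve for squarefree numbers is cut into two ranges, which are treated separately. One range requires Gauss sums, Poisson summation, and partial summation against a Fourier transform that couples $p$ with the dual variable. The position of the cut is then optimized.

We replace these steps by a convexity bound for a sum $\sum_p c_pL(s,(\frac{\cdot}p))$, regarded as a single function of $s$. ECRH gives square-root cancellation in $p$ to the right of the critical strip. The textbook functional equation gives the same cancellation to the left, and convexity carries it inside. There the sieve converges absolutely and needs no truncation.

The closest precedent is the work of \v Cech \cite{Ce} on quadratic Dirichlet $L$-functions, adapted to modular $L$-functions by Gao and Zhao \cite{GaZ2}. \v Cech also uses functional equations and convexity in place of Poisson summation, and sieves at the end. He does so by continuing a triple Dirichlet series with Bochner's tube theorem. By keeping the sum over $p$ finite we need only one complex variable. Mellin inversion in $d$, with the convexity bound for each character separately, appears in \cite{FPS}.

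There are two further savings. A single contour shift gives every consequence of ECRH that we need. Also, since $E$ is fixed, Rankin's mean square theorem suffices for the squares of primes. This removes the automorphy of the symmetric square, its zero-free region, the exclusion of Siegel zeros and the separate treatment of complex multiplication, all of which enter \cite[Lemma 2.2]{Fi}.

\section{Preliminaries and a prime number theorem}

Implied constants may depend on $E$, $w$, $\delta$ and a small parameter $\eta$. We write $s=\sigma+it$, count zeros with multiplicity, and put $\chi_p(m)=(\frac mp)$ for odd primes $p$. For an integer $m\ne0$ define
\[
L_m(s)=L(E_m,s+\tfrac12),\qquad
-\frac{L_m'}{L_m}(s)=\sum_{n\ge1}\frac{\Lambda_m(n)}{n^s},\qquad
L_1(s)=\sum_{n\ge1}\frac{\lambda(n)}{n^s}.
\]
Hasse's bound gives $|\Lambda_m(n)|\le2\Lambda(n)$, and for $p\nmid2Nm$ the Euler product gives
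\begin{equation}\label{coeff}
\Lambda_m(p)=\chi_p(m)\lambda(p)\log p,\qquad
\Lambda_m(p^2)=(\lambda(p)^2-2)\log p .
\end{equation}
By modularity \cite{BCDT}, $L_m$ is the $L$-function of a newform of weight $2$ and level $O(m^2)$. We quote four classical facts.

\begin{enumerate}
\item[(F1)] \cite[Proposition 5.7]{IK}. There are $O(\log(2|m|+|t|))$ zeros with $|\Im\rho_m-t|\le1$, and
\[
\frac{L_m'}{L_m}(s)=\sum_{|s-\rho_m|<1}\frac1{s-\rho_m}+O\big(\log(2|m|+|t|)\big)
\qquad(\tfrac14\le\sigma\le2).
\]

\item[(F2)] \cite[Theorem 9.17, Corollary 10.9]{MV}. The function $L(s,\chi_p)$ is entire and has polynomial growth in vertical strips. With $\kappa=(1-\chi_p(-1))/2$,
\[
L(s,\chi_p)=2(2\pi)^{s-1}\Gamma(1-s)\sin\big(\tfrac\pi2(s+\kappa)\big)\,p^{\frac12-s}L(1-s,\chi_p).
\]

\item[(F3)] \cite[Proposition 14.20]{IK}. Let $C/\mathbb Q$ be an elliptic curve of conductor $M$, and let $e$ be $1$ or a fundamental discriminant coprime to $M$. Then $C_e$ has conductor $Me^2$ and root number $\epsilon(C)\sgn(e)(\frac eM)$, where $(\frac eM)$ is the Kronecker symbol.

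\item[(F4)] \cite{Ra}. For some $c_E>0$ we have $\sum_{n\le y}\lambda(n)^2=c_Ey+O(y^{3/5})$.
\end{enumerate}

The next lemma is also classical (compare \cite{Mo}). We include the usual proof to show that (F4) is all it requires.

\begin{lemma}\label{pnt}
As $y\to\infty$, $\sum_{p\le y}\lambda(p)^2\log p\sim y$.
\end{lemma}

\begin{proof}
By (F4), $R(s)=\sum\lambda(n)^2n^{-s}$ continues holomorphically to $\sigma>\frac35$, apart from a simple pole at $1$. Its Euler factor is $(1-\lambda(p)^2p^{-s})^{-1}$ if $p\mid N$, and otherwise
\[
\frac{1+p^{-s}}{(1-\alpha_p^2p^{-s})(1-p^{-s})(1-\bar\alpha_p^2p^{-s})},
\qquad\text{where }\lambda(p)=\alpha_p+\bar\alpha_p,\quad|\alpha_p|=1.
\]
Hence $Q(s)=\sum_p\lambda(p)^2p^{-s}\log p$ differs from $-R'/R$ by a function holomorphic in $\sigma>\frac12$. Since $3+4\cos\theta+\cos2\theta\ge0$, we have
\[
(\sigma-1)\Re\big(3Q(\sigma)+4Q(\sigma+it)+Q(\sigma+2it)\big)\ge0\qquad(\sigma>1).
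\]
If $R(1+it)=0$ for some $t\neq0$, the left side would tend to a limit at most $3-4$ as $\sigma\to1$. So there is no such zero, and $Q(s)-1/(s-1)$ extends continuously to $\sigma\ge1$. As $Q$ has non-negative coefficients, the Wiener--Ikehara theorem \cite[Section 8.3]{MV} gives the result.
\end{proof}

\section{The analytic rank as a prime sum}

Let $x\ge2$. Put $c_p=\lambda(p)(1-p/x)\log p$ and
\[
A(m;z)=\sum_{\substack{p\le x\\ p\nmid2N}}c_p\,\chi_p(m)\Big(\frac px\Big)^z .
\]
The rank appears at $z=0$. The parameter $z$ will absorb the factor $p^{\frac12-s}$ in (F2).

\begin{proposition}\label{explicit}
Assume ECRH. For all integers $m\ne0$ and all $z$ with $\Re z\ge0$,
\begin{equation}\label{Abound}
A(m;z)\ll x^{\frac12}\log(2|m|+|z|).
\end{equation}
Moreover, as $x\to\infty$, with an $o$-term that does not depend on $m$,
\begin{equation}\label{Arank}
-A(m;0)=\tfrac43x^{\frac12}\big(\ran(E_m)-\tfrac12\big)
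+\sum_{\rho_m\notin\mathbb R}\frac{x^{\rho_m}}{\rho_m(\rho_m+1)}
+o(x^{\frac12})+O\big(x^{\frac13}\log(2|m|)\big).
\end{equation}
\end{proposition}

\begin{proof}
The Mellin transform of $y^z\max(1-y,0)$ is $K(s)=1/((s+z)(s+z+1))$. For $\sigma\ge\frac14$ it is holomorphic and $\ll(1+|t+\Im z|)^{-2}$. We claim that
\begin{equation}\label{shift}
\begin{split}
\sum_{n\le x}\Lambda_m(n)\Big(1-\frac nx\Big)\Big(\frac nx\Big)^z
&=-\frac1{2\pi i}\int_{(2)}\frac{L_m'}{L_m}(s)K(s)x^s\,ds\\
&=-\sum_{\rho_m}K(\rho_m)x^{\rho_m}+O\big(x^{\frac14}\log(2|m|+|z|)\big).
\end{split}
\end{equation}
The first equality is Mellin inversion. For the second, move the contour to $\sigma=\frac14$. By (F1) we can cross the strip at arbitrarily large heights $\pm T$ where $L_m'/L_m\ll\log^2(2|m|+T)$. On the new line, ECRH and (F1) give $L_m'/L_m\ll\log(2|m|+|t|)$.

Again by ECRH and (F1), the sum over zeros in \eqref{shift} is $\ll x^{\frac12}\log(2|m|+|z|)$. On the left of \eqref{shift}, the primes contribute $A(m;z)+O(\log(2|m|))$ by \eqref{coeff}. Their squares contribute $O(x^{\frac12})$, and the higher powers $O(x^{\frac13})$. This proves \eqref{Abound}.

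Now take $z=0$. Up to $O(\log(2|m|))$, the squares contribute
\[
\sum_{p\le\sqrt x}(\lambda(p)^2-2)\Big(1-\frac{p^2}x\Big)\log p
\sim-\int_0^{\sqrt x}\Big(1-\frac{y^2}x\Big)dy=-\tfrac23x^{\frac12},
\]
by Lemma \ref{pnt} and the prime number theorem. The only possible real $\rho_m$ is $\frac12$. It has multiplicity $\ran(E_m)$, and $K(\frac12)=\frac43$. This proves \eqref{Arank}.
\end{proof}

\section{A convexity bound for the prime sum}

Fix $0<\eta\le\frac14$. For an integer $k\ne0$ consider the entire function
\[
\Phi_k(s)=\sum_{\substack{p\le x\\ p\nmid2N}}c_p\,\chi_p(k)L(s,\chi_p).
\]

\begin{lemma}\label{convex}
Assume ECRH. For $-\eta\le\sigma\le1+\eta$ we have
\[
\Phi_k(s)\ll|s+2|\,x^{1+\frac{\eta-\sigma}2}\log(2|k|).
\]
\end{lemma}

\begin{proof}
On the line $\sigma=1+\eta$, expand $L(s,\chi_p)$ as a Dirichlet series and use \eqref{Abound}:
\begin{equation}\label{right}
\Phi_k(s)=\sum_{n\ge1}\frac{A(kn;0)}{n^s}\ll x^{\frac12}\log(2|k|).
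\end{equation}
On the line $\sigma=-\eta$, write (F2) as
\[
L(s,\chi_p)=\big(\gamma_+(s)+\chi_p(-1)\gamma_-(s)\big)\,p^{\frac12-s}L(1-s,\chi_p),
\]
where $\gamma_\pm(s)=(2\pi)^{s-1}\Gamma(1-s)(\sin\frac{\pi s}2\pm\cos\frac{\pi s}2)$. Stirling's formula gives $\gamma_\pm(s)\ll|s+2|^{\frac34}$ on this line. Expand $L(1-s,\chi_p)$ and use \eqref{Abound} again:
\[
\Phi_k(s)=x^{\frac12-s}\sum_\pm\gamma_\pm(s)\sum_{n\ge1}\frac{A(\pm kn;\frac12-s)}{n^{1-s}}
\ll|s+2|\,x^{1+\eta}\log(2|k|).
\]
Thus $x^{s/2}\Phi_k(s)/(s+2)\ll x^{1+\eta/2}\log(2|k|)$ on both lines. This function is holomorphic and of polynomial growth in the strip between them. By the Phragm\'en--Lindel\"of principle the same bound, with the same constant, holds throughout the strip.
\end{proof}

\begin{proposition}\label{primesum}
Assume ECRH and let $w$ be a Schwartz function. For all $D\ge1$ and $x\ge2$,
\[
S(D;x):=\sumw A(d;0)\ll D^{\frac12+\eta}x^{\frac34}.
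\]
\end{proposition}

\begin{proof}
Define $\nu$ by
\[
\sum_{k\ge1}\frac{\nu(k)}{k^s}=\prod_{p\mid N}(1-p^{-s})\prod_{p\nmid N}(1-p^{-2s}).
\]
This series converges absolutely for $\sigma>\frac12$, and for $d>0$ the sum $\sum_{k\mid d}\nu(k)$ is the indicator function of $\F$. The identity in \eqref{right} therefore gives, for $\sigma>1$,
\[
G_\pm(s):=\sum_{\substack{d\in\F\\ d>0}}\frac{A(\pm d;0)}{d^s}=\sum_{k\ge1}\frac{\nu(k)}{k^s}\Phi_{\pm k}(s).
\]
By Lemma \ref{convex}, the last series continues $G_\pm$ holomorphically to $\sigma>\frac12$, and $G_\pm(s)\ll|s|x^{\frac34}$ for $\frac12+\eta\le\sigma\le1+\eta$. In this strip the function $W_\pm(s)=\int_0^\infty w(\pm y)y^{s-1}dy$ is holomorphic, and is $\ll|s|^{-3}$ by three integrations by parts. Apply Mellin inversion on $\sigma=1+\eta$ and move the contour:
\[
S(D;x)=\sum_\pm\frac1{2\pi i}\int_{(\frac12+\eta)}G_\pm(s)W_\pm(s)D^s\,ds\ll D^{\frac12+\eta}x^{\frac34}.\qedhere
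\]
\end{proof}

\section{Proof of the main results}

We begin with the mean value of the root number.

\begin{lemma}\label{root}
We have $\#\F(D)\asymp D$. There is a constant $b_E$ such that, if $v$ is a Schwartz function or the indicator function of $[-1,1]$, then
\[
\sum_{d\in\F}v\Big(\frac dD\Big)\epsilon(E_d)=b_ED\int_{\mathbb R}\sgn(y)v(y)\,dy+o(D).
\]
Moreover $b_E=0$ unless $E$ or $E_{-1}$ has square conductor.
\end{lemma}

\begin{proof}
The number of squarefree integers in $(0,y]$, or in $[-y,0)$, that lie in a given reduced class modulo $8N$ is
\[
\sum_{\substack{j\le\sqrt y\\(j,2N)=1}}\mu(j)\Big(\frac y{8Nj^2}+O(1)\Big)=\theta y+O(\sqrt y),
\]
where $\theta>0$ depends only on $N$. This proves the first claim.

Let $H$ be the group of reduced classes modulo $8N$ that are $1$ modulo $4$. The elements of $\F$ are uniquely the products $d=ue$, where $u\in\{\pm1,\pm2\}$ is coprime to $N$ and $e$ is squarefree with class in $H$. Every prime factor of the conductor $N_u$ of $E_u$ divides $2N$, so (F3) gives
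\[
\epsilon(E_d)=\epsilon(E_u)\sgn(e)\psi_u(e),\qquad\psi_u(e)=\Big(\frac e{N_u}\Big).
\]
Here $\psi_u$ is a character of $H$. Partial summation in each class and on each half-line gives the asymptotic formula, with
\[
b_E=\theta\sum_u\frac{\epsilon(E_u)}u\sum_{h\in H}\psi_u(h).
\]
By the Chinese remainder theorem, $\psi_u$ is trivial on $H$ only if $N_u$ is a square. Finally, $u=\pm2$ occurs only when $N$ is odd, and then $N_u=64N$ by (F3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{three}]
Let
\[
\xi_d=\ran(E_d)-\frac{1-\epsilon(E_d)}2=2\Big\lfloor\frac{\ran(E_d)}2\Big\rfloor\ge0,
\qquad X(D)=\sum_{d\in\F(D)}\xi_d .
\]
By Lemma \ref{root} for the indicator function of $[-1,1]$, statement (c) is equivalent to $X(D)=o(D)$. Choose $c>0$ such that $w\ge c$ on $[-c,c]$. Since $0\le w(y)\ll(1+|y|)^{-2}$,
\[
cX(cD)\le\sumw\xi_d\ll\sum_{j\ge0}4^{-j}X(2^jD).
\]
Hence (c) holds if and only if the middle sum is $o(D)$.

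Let $0<\delta<1$ and $D^{2-\delta}\le x\le2D^{2-\delta}$. Proposition \ref{primesum} with $\eta=\delta/8$ gives $x^{-\frac12}S(D;x)\ll D^{1-\delta/8}$. Multiply \eqref{Arank}, with $m=d$, by $\frac34x^{-\frac12}w(d/D)$ and sum over $d\in\F$. The error terms add up to $o(D)+O(x^{-\frac16}D\log D)=o(D)$. Since $\xi_d=\ran(E_d)-\frac12+\frac12\epsilon(E_d)$, we obtain
\[
\frac{3Z(D;x)}{4x^{\frac12}}-\frac12\sumw\epsilon(E_d)+\sumw\xi_d=o(D).
\]
Statements (a), (b) and (c) say respectively that the first, second and third terms on the left are $o(D)$. So any two of them imply the third.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At most $X(D)=o(D)$ elements of $\F(D)$ have $\ran(E_d)\ge2$. For the others $\ran(E_d)=(1-\epsilon(E_d))/2$, and by Lemma \ref{root} each sign has relative density $\frac12$. By Gross and Zagier \cite{GZ} and Kolyvagin \cite{Ko}, the algebraic rank equals the analytic rank whenever the latter is at most $1$.
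\end{proof}

\begin{thebibliography}{BCDT}

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\mathbb Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[Ce]{Ce} M. \v Cech, \emph{The Ratios conjecture for real Dirichlet characters and multiple Dirichlet series}, arXiv:2110.04409.

\bibitem[Fi]{Fi} D. Fiorilli, \emph{A conditional determination of the average rank of elliptic curves}, J. London Math. Soc. \textbf{94} (2016), 767--792. Our numbering and comments refer to the 2014 preprint, arXiv:1403.7108.

\bibitem[FPS]{FPS} D. Fiorilli, J. Parks and A. S\"odergren, \emph{Low-lying zeros of elliptic curve $L$-functions: beyond the ratios conjecture}, arXiv:1405.5110.

\bibitem[GaZ1]{GaZ1} P. Gao and L. Zhao, \emph{One-level density of quadratic twists of $L$-functions}, arXiv:2206.02302.

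\bibitem[GaZ2]{GaZ2} P. Gao and L. Zhao, \emph{Ratios conjecture for quadratic twist of modular $L$-functions}, arXiv:2304.14600.

\bibitem[Go]{Go} D. Goldfeld, \emph{Conjectures on elliptic curves over quadratic fields}, Number Theory, Carbondale 1979, Lecture Notes in Math. \textbf{751}, Springer, 1979, 108--118.

\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem[I]{I} H. Iwaniec, \emph{On the order of vanishing of modular $L$-functions at the critical point}, S\'em. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 365--376.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeros of zeta functions, their spacings and their spectral nature}, preprint, 1997.

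\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 435--483.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem[Mo]{Mo} C. J. Moreno, \emph{Prime number theorems for the coefficients of modular forms}, Bull. Amer. Math. Soc. \textbf{78} (1972), 796--798.

\bibitem[O1]{O1} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[O2]{O2} OpenAI, \emph{The mean analytic rank of quadratic twists of elliptic curves}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ra]{Ra} R. A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

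\bibitem[Sm]{Sm} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, preprint, 2025.

\end{thebibliography}
\end{document}
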